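\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\zero{\mathbf{0}}
\def\one{\mathbf{1}}
\def\cost{\mathsf{cost}}
\def\diag{\mathsf{diag}}
\def\cX{\mathcal{X}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}

\title{A Riemann--Roch theorem for arithmetical graphs and McKay quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Riemann--Roch theorem of Baker and Norine is known to fail, with the usual notion of rank, when a graph Laplacian is replaced by the matrix of an arithmetical graph. We define a rank in which the number of chips demanded at a node may depend on how often the node has fired, modulo its multiplicity. With this rank, Riemann--Roch holds for an irreducible singular $M$-matrix if and only if the matrix is symmetrizable. This includes every arithmetical graph and the McKay quiver of every self-dual faithful representation. We also prove a Clifford inequality, and a specialization theorem for arbitrary regular models of curves.
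\end{abstract}

\maketitle

\section{Introduction}

Chip firing on a graph gives rise to a finite abelian group, the critical group, and to a theory of linear systems governed by the Riemann--Roch theorem of Baker and Norine \cite{BN}. The first of these extends to all avalanche-finite matrices. Benkart, Klivans and Reiner \cite{BKR} studied it for Cartan matrices and for the McKay--Cartan matrices of finite groups. Their matrices come from deleting a row and column of a singular matrix with a positive null vector $\delta$, which takes the place of the all-ones vector. Symmetric singular matrices of this kind are Lorenzini's \emph{arithmetical graphs} \cite{Lor89}. Up to sign, they are the intersection matrices of degenerating curves, with $\delta$ listing the multiplicities of the components. Graph Laplacians account only for the reduced fibers.

Earlier attempts to extend Riemann--Roch to this setting required extra hypotheses. An arithmetical graph has a natural canonical configuration $K$ and genus $g$. Lorenzini \cite{Lor12} showed that every configuration of degree at least $g$ is \emph{winnable}, that is, equivalent to a nonnegative one. He obtained a Riemann--Roch theorem with this $K$ under a hypothesis requiring some configuration of degree $g-1$ to be unwinnable. Asadi and Backman \cite{AsB}, building on Amini and Manjunath \cite{AM}, gave criteria for the direct analogue of the Baker--Norine rank to satisfy Riemann--Roch, and found arithmetical graphs violating them. On the geometric side, the theories in \cite{AB,AC,Baker,KZB} work with semistable curves, to which one passes by extending the ground field.

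We show that a finer rank removes these restrictions. Let $L=(c_{ij})$ be an irreducible integer matrix indexed by $I=\{0,1,\ldots,\ell\}$, with $c_{ij}\le 0$ for $i\ne j$, and let $\delta$ be a positive integer vector with $L^t\delta=\zero$. There is a unique primitive positive integer vector $w$ such that $L$ annihilates $(w_i\delta_i)_{i\in I}$. If $L$ is symmetric, then $w=\one$. Firing each node $i$ a total of $x_i$ times changes a configuration $v\in\ZZ^I$ to $v-L^tx$. Put
\[
\deg v:=\sum_i w_i\delta_iv_i,\qquad K_i:=c_{ii}-2,\qquad 2g-2:=\deg K .
\]
A \emph{challenge} $E$ assigns a nonnegative integer $E(i,a)$ to each node $i$ and each residue $a\in\ZZ/\delta_i\ZZ$. Its \emph{price} is $\sum_{i,a}w_iE(i,a)$. Say that $v$ \emph{meets} $E$ if some $x\in\ZZ^I$ satisfies
\[
(v-L^tx)_i\ \ge\ E(i,\,x_i \bmod \delta_i)\qquad\text{for all }i\in I .
\]
Let $h(v)$ be the least price of a challenge that $v$ does not meet. Thus $h(v)>0$ exactly when $v$ is winnable. For a graph, $\delta=\one$ and $h(v)-1$ is the Baker--Norine rank. In general, the rank of \cite{AsB} is what one gets by allowing only challenges that do not depend on $a$.

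Our main result is proven in Section~\ref{rank-section}.

\begin{theorem}\label{RR}
The Riemann--Roch formula
\[
h(v)-h(K-v)=\deg v+1-g
\]
holds for all $v\in\ZZ^I$ if and only if $L$ is symmetrizable. In particular, it holds for every arithmetical graph.
\end{theorem}

For symmetric $L$, form the multigraph with $-c_{ij}$ edges between distinct nodes $i$ and $j$. Call a node \emph{essential} if it has valence at least $3$ or lies on a cycle, where a double edge counts as a cycle. Let $\kappa_i$ be the greatest common divisor of $\delta_i$ and the entries of $\delta$ at the neighbors of $i$. Let $\kappa$ be the largest $\kappa_i$ at an essential node, or $1$ if there is no such node. Section~\ref{Clifford-section} establishes the following.

\begin{theorem}\label{Clifford}
If $L$ is symmetric and $0\le\deg v\le 2g-2$, then $h(v)\le\frac12\deg v+\kappa$.
\end{theorem}

For $\kappa=1$ this is Clifford's inequality in its classical form. Example~\ref{Clifford-example} shows that $\kappa$ cannot always be replaced by $1$.

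Section~\ref{curve-section} relates $h$ to dimensions of spaces of sections. Components of positive genus are accommodated by a modification of $h$, $K$ and $g$, described in Section~\ref{rank-section}, for which Theorem~\ref{RR} remains true.

\begin{theorem}\label{specialization}
Let $X$ be a smooth, projective, geometrically connected curve over a discretely valued field with algebraically closed residue field. Let $-L$ be the intersection matrix of any regular proper model of $X$, and let $\delta$ be its vector of multiplicities. Then $g$ is the genus of $X$, and a line bundle $\cM$ on $X$ that specializes to $v$ satisfies
\[
\dim H^0(X,\cM)\le h(v).
\]
Moreover, $h(v)$ is the same for all regular models whose special fibers have smooth components.
\end{theorem}

No assumption of semistability or tameness is made. Finally, Section~\ref{McKay-section} returns to the matrices of \cite{BKR}. Extended Dynkin diagrams have genus one, and for McKay quivers Theorem~\ref{RR} reads as follows.

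\begin{theorem}\label{McKay}
The extended McKay--Cartan matrix of a faithful representation $\gamma$ of a finite group satisfies the formula of Theorem~\ref{RR} if and only if $\gamma$ is isomorphic to its dual.
\end{theorem}

The proofs use several earlier ideas. Expressing a rank as a minimum over orderings, and then reversing the ordering, is the method of \cite{BN}. Our orderings are periodic versions of the computation sequences of Laufer \cite{Laufer}, which N\'emethi \cite{Nem} used to bound the cohomology of line bundles on resolutions of surface singularities. The proof of Theorem~\ref{Clifford} attaches curves to the nodes, in the manner of \cite{AB,KZB}.

\section{Extended matrices and tours}\label{tour-section}

Call a pair $(L,\delta)$ as in the Introduction an \emph{extended matrix}. We do not require $\delta$ to be primitive. Write $e_i$ for the standard basis vectors, and compare vectors coordinatewise.

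By the Perron--Frobenius theorem, $\ker L^t=\RR\delta$, and $\ker L$ is spanned by a positive vector. This gives the existence and uniqueness of $w$. Firing preserves degree, and the matrix
\[
A:=L\,\diag(w)\qquad\text{satisfies}\qquad A\delta=A^t\delta=\zero .
\]
Recall that $L$ is \emph{symmetrizable} if $LD$ is symmetric for some positive diagonal matrix $D$. In that case $LD\delta=DL^t\delta=\zero$, so $D$ is proportional to $\diag(w)$. Hence $L$ is symmetrizable if and only if $A=A^t$.

\begin{remark}
Every symmetric avalanche-finite matrix $C$ sits inside a symmetric extended matrix. Indeed, $Cr>\zero$ for some positive integer vector $r$ (see \cite[\S2]{BKR}), and one may take
\[
L=\begin{bmatrix} r^tCr&-(Cr)^t\\ -Cr&C\end{bmatrix},\qquad \delta=\begin{bmatrix}1\\ r\end{bmatrix}.
\]
The classes of degree zero then form the critical group of $C$.
\end{remark}

\begin{definition}
Let $N:=\sum_i\delta_i$. A \emph{tour} is a sequence $T=(x^s)_{s\in\ZZ}$ in $\ZZ^I$ such that, for every $s$,
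\[
x^s=x^{s-1}+e_{i_s}\ \text{ for some } i_s\in I,\qquad\text{and}\qquad x^{s+N}=x^s+\delta .
\]
Its \emph{reverse} is the tour $T^*:=(-x^{-s})_{s\in\ZZ}$.
\end{definition}

During one period of a tour, node $i$ fires $\delta_i$ times. So the pairs $(i_s,\ x^s_{i_s}\bmod\delta_{i_s})$, for $1\le s\le N$, run through each argument $(i,a)$ of a challenge exactly once.

The next proposition is related to the periodicity of infinite games studied by Bj\"orner and Lov\'asz \cite{BL}. We state it abstractly, since it will be applied to two different games.

\begin{proposition}\label{alternative}
Suppose that for each $x\in\ZZ^I$ certain nodes are declared \emph{short} at $x$, subject to these conditions:
\begin{itemize}
\item[(S1)] $i$ is short at $x$ if and only if it is short at $x+\delta$;
\item[(S2)] if $i$ is short at $x$, and $y\le x$ with $y_i=x_i$, then $i$ is short at $y$;
\item[(S3)] the numbers $-(L^tx)_i$, for $i$ short at $x$, are bounded above.
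\end{itemize}
Then exactly one of the following holds:
\begin{itemize}
\item[(a)] there is an $x$ at which no node is short;
\item[(b)] there is a tour in which $i_s$ is short at $x^s$ for every $s$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose (b) holds, and let $y\in\ZZ^I$. For the least $s$ with $x^s\ge y$, one has $x^s_{i_s}=y_{i_s}$. Then $i_s$ is short at $y$ by (S2), so (a) fails.

Now suppose (a) fails. We first find a descending walk whose period is a multiple of $\delta$, and then shorten the period.

\smallskip
\noindent{\sf A periodic walk.}
Start at $z^0=\zero$, and put $z^{s+1}:=z^s-e_j$ for some node $j$ that is short at $z^s$. Such a step raises the $j$th coordinate of $u^s:=-L^tz^s$ by $c_{jj}$, and raises no other coordinate. By (S3) the vectors $u^s$ are bounded above. They have degree zero, so they take finitely many values.

Hence there are $s<s'$ with $u^s=u^{s'}$ and $z^s_i\equiv z^{s'}_i \pmod{\delta_i}$ for all $i$. Then $z^s-z^{s'}=m\delta$ for a positive integer $m$. Repeating this segment and using (S1), we obtain a walk $(z^s)_{s\in\ZZ}$ with $z^{s+mN}=z^s-m\delta$, each step of which lowers a short node.

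\smallskip
\noindent{\sf Shortening the period.}
By the \emph{drop} $(i,k)$ we mean the lowering of coordinate $i$ from $k$ to $k-1$. Let $\tau(i,k)$ be the index $s$ for which the step from $z^s$ to $z^{s+1}$ is this drop, and set
\[
\sigma(i,k):=\min_{r\in\ZZ}\big(\tau(i,k-r\delta_i)-rN\big).
\]
The minimum exists because the expression has period $m$ in $r$. One has
\[
\sigma(i,k-1)>\sigma(i,k),\qquad \sigma(i,k-\delta_i)=\sigma(i,k)+N .
\]
Order all drops by increasing $\sigma$, breaking ties by the value of $i$. Performing them in this order gives a new descending walk indexed by $\ZZ$. The shift $(i,k)\mapsto(i,k-\delta_i)$ preserves the order and has $N$ orbits, so it advances every drop by $N$ places. The new walk, read backwards, is therefore a tour.

It remains to check that $i$ is short at the position $y$ of the new walk just before the drop $(i,k)$. Choose $r$ attaining the minimum in $\sigma(i,k)$, and put $s:=\tau(i,k-r\delta_i)$ and $z:=z^s+r\delta$. Then $i$ is short at $z$, and $z_i=k=y_i$. For $j\ne i$, the old walk made the drop $(j,z^s_j+1)$ before reaching $z^s$, so
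\[
\sigma(j,z_j+1)\le\tau(j,z_j^s+1)-rN<s-rN=\sigma(i,k).
\]
Thus the new walk has already made the drop $(j,z_j+1)$, which means $y_j\le z_j$. By (S2), $i$ is short at $y$.
\end{proof}

\section{The rank of a configuration}\label{rank-section}

For use in Section~\ref{curve-section}, we let each node carry a \emph{genus} $p_i\in\NN=\{0,1,2,\ldots\}$, treated as in Amini and Caporaso \cite{AC}. The definitions of the Introduction are the case $p=\zero$.

\begin{definition}
Put $K_i:=c_{ii}+2p_i-2$ and $2g-2:=\deg K$. Say that $v$ \emph{meets} the challenge $E$ if some $x\in\ZZ^I$ satisfies
\begin{equation}\label{meets}
(v-L^tx)_i\ \ge\ E(i,x_i)+\min\{E(i,x_i),\,p_i\}
\end{equation}
for all $i$, where the second argument of $E$ is read modulo $\delta_i$. As before, $h(v)$ is the least price of a challenge that $v$ does not meet.
\end{definition}

Let $q_i(d)$ be the least $e\in\NN$ with $e+\min\{e,p_i\}>d$. Explicitly,
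\[
q_i(d)=\begin{cases}0&\text{if } d<0,\\ \lfloor d/2\rfloor+1&\text{if } 0\le d\le 2p_i-2,\\ d+1-p_i&\text{if } d\ge 2p_i-1.\end{cases}
\]
From this one reads off that $q_i(d+1)-q_i(d)\in\{0,1\}$, and that
\begin{equation}\label{local-RR}
q_i(d)-q_i(2p_i-2-d)=d+1-p_i .
\end{equation}

\begin{definition}
Given a tour $T$ and a configuration $v$, the \emph{load} of step $s$ and the \emph{cost} of $T$ are
\[
d_s:=(v-L^tx^s)_{i_s},\qquad \cost_T(v):=\sum_{s=1}^N w_{i_s}\,q_{i_s}(d_s).
\]
\end{definition}

\begin{proposition}\label{tour-formula}
One has $h(v)=\min_T\cost_T(v)$, the minimum being over all tours.
\end{proposition}

\begin{proof}
Given $E$, declare $i$ short at $x$ when \eqref{meets} fails. Conditions (S1) and (S3) are clear, and (S2) holds because $c_{ji}\le0$ for $j\neq i$. By Proposition~\ref{alternative}, $v$ fails to meet $E$ if and only if some tour $T$ has
\[
E(i_s,x^s_{i_s})\ge q_{i_s}(d_s)\qquad\text{for } 1\le s\le N .
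\]
Each argument of $E$ occurs here exactly once. So for a fixed $T$, the least price of such an $E$ is $\cost_T(v)$.
\end{proof}

A translate of a tour is a tour, so $h(v)$ depends only on the class of $v$ modulo the image of $L^t$. Define the \emph{area} of a tour by
\[
\varepsilon(T):=\frac12\sum_{s=1}^N (x^s)^t(A-A^t)\,e_{i_s}.
\]
Since $(A-A^t)\delta=\zero$, the area is unchanged by translating $T$. It therefore takes finitely many values. Let $\varepsilon_{\max}$ be the largest.

\begin{proposition}\label{reversal}
For every tour $T$ and configuration $v$,
\[
\cost_T(v)-\cost_{T^*}(K-v)=\deg v+1-g-\varepsilon(T).
\]
\end{proposition}

\begin{proof}
Write $i=i_s$. The step of $T^*$ from $-x^s$ to $-x^{s-1}$ has, for the configuration $K-v$, the load
\begin{equation}\label{dual-load}
(K-v+L^tx^{s-1})_i=K_i-c_{ii}-d_s=2p_i-2-d_s .
\end{equation}
By \eqref{local-RR}, the difference of the two costs is
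\[
\sum_{s=1}^N w_{i_s}(d_s+1-p_{i_s})=\deg v+\sum_iw_i\delta_i(1-p_i)-\sum_{s=1}^N(x^s)^tAe_{i_s}.
\]
To evaluate the last sum, put $Q(x):=\frac12x^tAx$. Then $Q(x+\delta)=Q(x)$, and
\[
Q(x^s)-Q(x^{s-1})=\tfrac12(x^s)^t(A+A^t)e_{i}-\tfrac12w_{i}c_{ii}.
\]
The left side sums to zero over a period. Hence $\sum_s(x^s)^tAe_{i_s}=\frac12\sum_iw_i\delta_ic_{ii}+\varepsilon(T)$, and the difference of the costs is $\deg v-\frac12\deg K-\varepsilon(T)$.
\end{proof}

Theorem~\ref{RR} is contained in the following statement, which allows any genera $p_i$.

\begin{theorem}\label{precise-RR}
For every extended matrix,
\[
\max_{v\in\ZZ^I}\ \big|\,h(v)-h(K-v)-(\deg v+1-g)\,\big|=\varepsilon_{\max},
\]
and $\varepsilon_{\max}=0$ if and only if $L$ is symmetrizable.
\end{theorem}

\begin{proof}
Adding the identities of Proposition~\ref{reversal} for $(T,v)$ and $(T^*,K-v)$ gives $\varepsilon(T^*)=-\varepsilon(T)$. So $|\varepsilon(T)|\le\varepsilon_{\max}$ for all $T$. By Proposition~\ref{tour-formula}, there are tours $T_1,T_2$ with $h(v)=\cost_{T_1}(v)$ and $h(K-v)=\cost_{T_2^*}(K-v)$, and then
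\[
\cost_{T_1}(v)-\cost_{T_1^*}(K-v)\ \le\ h(v)-h(K-v)\ \le\ \cost_{T_2}(v)-\cost_{T_2^*}(K-v).
\]
Proposition~\ref{reversal} now bounds the error by $\varepsilon_{\max}$.

To attain the bound, take $T$ of area $\varepsilon_{\max}$, and take all entries of $v$ so large that $\cost_{T^*}(K-v)=0$. Then $h(K-v)=0$, while $h(v)\le\cost_T(v)=\deg v+1-g-\varepsilon_{\max}$.

If $A=A^t$, every area is zero. If $A_{ij}\ne A_{ji}$, take a tour in which a firing of $i$ is followed at once by a firing of $j$, and exchange these two steps in every period. The area changes by $A_{ji}-A_{ij}\neq 0$. So some tour has nonzero area, and $\varepsilon_{\max}>0$.
\end{proof}

For Eulerian digraphs, where $\delta=w=\one$, inequalities of this kind appear in \cite{AM,HT}.

\begin{corollary}
Let $L$ be symmetrizable.
\begin{itemize}
\item[(a)] Every configuration of degree at least $g$ is winnable.
\item[(b)] If $\deg v>2g-2$, then $h(v)=\deg v+1-g$.
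\item[(c)] If $L$ is symmetric and $\delta$ is primitive, then $h(\zero)=1$ and $h(K)=g$.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (a) and (b) follow because $h\ge0$, with $h=0$ in negative degree. For (c), if $-Lx\ge\zero$ then $Lx=\zero$, as its degree is zero, and so $x\in\ZZ\delta$. Thus $\zero$ is winnable, but does not meet the challenge whose only nonzero value is $E(0,0)=1$. Hence $h(\zero)=1$, and Riemann--Roch gives $h(K)=g$.
\end{proof}

For arithmetical graphs, part (a) is the theorem of Lorenzini \cite{Lor12} quoted above; see also \cite{AsB}.

\section{Clifford's inequality}\label{Clifford-section}

In this section $L$ is symmetric, $p=\zero$, and $m_{ij}:=-c_{ij}$ for $i\ne j$. On a graph, Clifford's inequality is proven by splitting a challenge into two parts, meeting them separately, and adding the two firing vectors. That argument breaks down here, since adding firing vectors changes their residues. We replace the demands at a node by vanishing conditions on a curve, which are preserved under multiplication.

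\subsection{Linear tours}
Let $M$ be the least common multiple of the $\delta_i$. For $\varphi\in\RR^I$, $i\in I$ and $k\in\ZZ$, define $x^{i,k}(\varphi)\in\ZZ^I$ by
\[
x^{i,k}(\varphi)_j:=\big\lfloor\delta_j\,(k/\delta_i+\varphi_j-\varphi_i)\big\rfloor .
\]
Its $i$th coordinate is $k$. Its $j$th coordinate depends on $\varphi$ only through $\lfloor M(\varphi_j-\varphi_i)\rfloor$, and is a nondecreasing function of that integer.

Call $\varphi$ \emph{generic} if $M(\varphi_j-\varphi_i)\notin\ZZ$ whenever $i\ne j$. Then, as the real number $u$ increases, the vector $(\lfloor\delta_j(u+\varphi_j)\rfloor)_{j\in I}$ changes in one coordinate at a time and traces out a tour $T_\varphi$. The step at which coordinate $i$ reaches $k$ ends at $x^{i,k}(\varphi)$. Since $-\lfloor a\rfloor=\lfloor 1-a\rfloor$ for $a\notin\ZZ$, one has, up to reindexing,
\begin{equation}\label{linear-reverse}
T_\varphi^*=T_{\varphi^*},\qquad\text{where }\varphi^*_j:=1/\delta_j-\varphi_j\text{ is again generic.}
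\end{equation}

\begin{proposition}\label{canonical-tour}
For any node $o$, there is a generic $\psi$ such that $\cost_{T_\psi}(K)=g-1+\kappa_o$, and only steps at essential nodes contribute to this cost.
\end{proposition}

\begin{proof}
Order the nodes so that $o$ comes first and every other node has an earlier neighbor. Choose $\theta\in\RR^I$ strictly increasing in this order, with $0<\theta_i<1/M$. It is generic. Because $c_{ii}\delta_i=\sum_{j\ne i}m_{ij}\delta_j$, the load of the configuration $\zero$ at the step of $T_\theta$ ending at $x^{i,k}(\theta)$ is the integer
\[
d=-\sum_{j\ne i}m_{ij}r_j,\qquad\text{where } r_j:=\delta_jk/\delta_i-x^{i,k}(\theta)_j .
\]
Here $r_j\in[0,1)$ if $j$ is later than $i$, and $r_j\in(0,1]$ if $j$ is earlier.

Thus $d\le0$. Equality holds exactly when $i=o$ and $\delta_jk/\delta_o$ is an integer for every neighbor $j$ of $o$, which happens for $\kappa_o$ residues $k$ modulo $\delta_o$. So $\cost_{T_\theta}(\zero)=\kappa_o$. By Proposition~\ref{reversal} and \eqref{linear-reverse}, the vector $\psi:=\theta^*$ gives the stated cost.

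A node $i$ that is not essential has at most two edges. At most one of them leads to an earlier node, since the earlier nodes span a connected subgraph and $i$ lies on no cycle. So $d>-2$ at every step of $i$. By \eqref{dual-load}, the corresponding loads $-2-d$ of $K$ are negative.
\end{proof}

\subsection{A curve at each node}
Fix a node $i$. For each neighbor $j$ choose a polynomial $f_j\in\CC[z]$ of degree $m_{ij}$, so that $\prod_jf_j$ has no repeated root. Let $Y_i$ be the affine curve
\[
y^{\delta_i/\kappa_i}=\prod_jf_j(z)^{\delta_j/\kappa_i},\qquad \prod_jf_j(z)\ne0 .
\]
The exponents have greatest common divisor $1$, so by Kummer theory the equation is irreducible over $\CC(z)$. Hence the coordinate ring of $Y_i$ is a domain, and the powers $y^k$ for $0\le k<\delta_i/\kappa_i$ are linearly independent over $\CC(z)$. For $v,x\in\ZZ^I$, define a space of functions on $Y_i$ by
\[
U_i(v,x):=\Big\{\,y^{x_i}\prod_jf_j^{-x_j}\cdot P(z)\ :\ P\in\CC[z],\ \deg P\le(v-Lx)_i\Big\}.
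\]
It has dimension $q_i((v-Lx)_i)$, and
\[
U_i(v,x)\,U_i(v',x')\subseteq U_i(v+v',x+x').
\]
Also $U_i(v,x)\subseteq U_i(v,x')$ when $x\le x'$ and $x_i=x'_i$, as one sees by multiplying $P$ by $\prod_jf_j^{x_j'-x_j}$. Put
\[
V_i(v,\varphi):=\sum_{k\in\ZZ}U_i\big(v,x^{i,k}(\varphi)\big).
\]
Replacing $k$ by $k+\delta_i/\kappa_i$ adds $\delta_j/\kappa_i$ to the $j$th coordinate of $x^{i,k}(\varphi)$, for $j=i$ and for each neighbor $j$ of $i$. This does not change the summand. So the sum is direct over $k$ modulo $\delta_i/\kappa_i$. For generic $\varphi$, the steps of $T_\varphi$ at $i$ therefore cost $\kappa_i\dim V_i(v,\varphi)$ in total, and
\begin{equation}\label{cost-as-dimension}
\cost_{T_\varphi}(v)=\sum_i\kappa_i\dim V_i(v,\varphi).
\end{equation}

If the vector $\varphi+\varphi'-\psi$ has a largest coordinate at $i$, then $x^{i,k}(\varphi)+x^{i,k'}(\varphi')\le x^{i,k+k'}(\psi)$, with equality in coordinate $i$. For such $i$, it follows that
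\begin{equation}\label{product}
V_i(v,\varphi)\,V_i(v',\varphi')\subseteq V_i(v+v',\psi).
\end{equation}

For a finite set $S=\bigsqcup_iS_i$ with $S_i\subset Y_i$, write $\|S\|:=\sum_i\kappa_i|S_i|$.

\begin{proposition}\label{interpolation}
If $\|S\|<h(v)$, then there is a $\varphi\in\RR^I$ such that, for every $i$, the space $V_i(v,\varphi)$ contains a nonzero function vanishing on $S_i$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{alternative} to the extended matrix $(L',\one)$, where $L':=\diag(\delta)\,L\,\diag(\delta)$. Declare $i$ short at $x\in\ZZ^I$ if no nonzero function in $V_i(v,x/M)$ vanishes on $S_i$. This space depends only on the differences $x_j-x_i$, and grows with them, which gives (S1) and (S2).

If $i$ is short at $x$, then $\dim V_i(v,x/M)\le|S_i|$. The summand with $k=0$ then shows that
\[
v_i+\sum_{j\ne i}m_{ij}\big\lfloor\delta_j(x_j-x_i)/M\big\rfloor<|S_i| .
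\]
This bounds $-(L'x)_i=\delta_i\sum_{j\ne i}m_{ij}\delta_j(x_j-x_i)$ from above, giving (S3).

If no node is short at some $x$, take $\varphi=x/M$. Otherwise there is a tour $(x^s)$ for $(L',\one)$ with $i_s$ short at $x^s$ for all $s$. Here $i_1,\ldots,i_{\ell+1}$ lists each node once. Define a generic $\varphi$ by
\[
M\varphi_{i_s}:=x^0_{i_s}-\frac{s}{\ell+2}\qquad(1\le s\le\ell+1).
\]
For $i=i_s$ and all $j$, one has $\lfloor M(\varphi_j-\varphi_i)\rfloor=x^s_j-x^s_i$. Hence $V_i(v,\varphi)=V_i(v,x^s/M)$ has dimension at most $|S_i|$. By \eqref{cost-as-dimension}, $\cost_{T_\varphi}(v)\le\|S\|<h(v)$, contradicting Proposition~\ref{tour-formula}.
\end{proof}

We can now prove the second result from the Introduction.

\medskip
\noindent{\bf Theorem~\ref{Clifford}.}
{\it If $L$ is symmetric and $0\le\deg v\le 2g-2$, then $h(v)\le\frac12\deg v+\kappa$.}

\begin{proof}
The claim is trivial if $h(v)=0$. If $h(K-v)=0$, then $h(v)=\deg v+1-g\le\frac12\deg v$. So assume both are positive. Then $K$ is winnable, so every tour has positive cost for $K$. By Proposition~\ref{canonical-tour}, an essential node exists. Apply that proposition with $o$ essential to obtain $\psi$.

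For each $i$, choose a set $S_i$ of $\dim V_i(K,\psi)$ points of $Y_i$ on which no nonzero function in $V_i(K,\psi)$ vanishes identically. By \eqref{cost-as-dimension}, $\|S\|\le g-1+\kappa$. Since $S_i$ is empty unless $i$ is essential, each point contributes at most $\kappa$ to $\|S\|$. We claim that
\begin{equation}\label{Clifford-claim}
h(v)+h(K-v)\le\|S\|+\kappa .
\end{equation}

Suppose not. Choose $S'\subseteq S$ maximal subject to $\|S'\|<h(v)$, and let $S'':=S\setminus S'$. If $S''$ is nonempty, then $\|S'\|\ge h(v)-\kappa$ by maximality, and so $\|S''\|<h(K-v)$. The last inequality also holds if $S''$ is empty.

Apply Proposition~\ref{interpolation} to $(v,S')$ and to $(K-v,S'')$, obtaining $\varphi$ and $\varphi'$. Let $\varphi+\varphi'-\psi$ have a largest coordinate at $i$. There are nonzero functions in $V_i(v,\varphi)$ and $V_i(K-v,\varphi')$ vanishing on $S'_i$ and $S''_i$, respectively. Their product is nonzero, vanishes on $S_i$, and lies in $V_i(K,\psi)$ by \eqref{product}. This contradicts the choice of $S_i$, proving \eqref{Clifford-claim}.

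Thus $h(v)+h(K-v)\le g-1+2\kappa$. Adding the Riemann--Roch formula gives $2h(v)\le\deg v+2\kappa$.
\end{proof}

\begin{example}\label{Clifford-example}
The extended matrix
\[
L=\begin{bmatrix}2&0&-1&0\\0&2&-1&0\\-1&-1&3&-2\\0&0&-2&2\end{bmatrix},\qquad \delta=[1,1,2,2]^t
\]
has $g=2$ and $\kappa=2$. Let $v=e_0$, of degree $1$. The firing vectors $\zero$ and $[1,0,1,1]^t$ take $v$ to $e_0$ and $e_1$, and they have different parities at nodes $2$ and $3$. So one or the other meets any challenge of price $1$. Hence $h(v)\ge2>\frac12\deg v+1$.
\end{example}

\section{Relation to degenerating curves}\label{curve-section}

Let $R$ be a discrete valuation ring with uniformizer $\varpi$ and algebraically closed residue field. Let $\cX$ be a regular, proper, flat model over $R$ of the curve $X$, with special fiber $\sum_i\delta_iX_i$. We use the standard facts on such models from Liu \cite[Ch.~9]{Liu}.

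Put $c_{ij}:=-X_i\cdot X_j$, and let $p_i$ be the arithmetic genus of the integral curve $X_i$. The special fiber is connected and is the divisor of $\varpi$, so $(L,\delta)$ is a symmetric extended matrix. A line bundle $\cM$ on $X$ extends to a line bundle $\cL$ on $\cX$, and we say that $\cM$ \emph{specializes} to $v:=(\deg\cL|_{X_i})_{i\in I}$. The other extensions are the twists $\cL(x):=\cL(\sum_ix_iX_i)$, which have multidegrees $v-Lx$.

We first examine the effect of blowing up a closed point at which all components through it are smooth. Let $J\subseteq I$ index these components, and let $\mu$ be the indicator vector of $J$. The exceptional curve is a new node $*$ of genus $0$. The other genera do not change, and the new matrix, multiplicities and pulled-back multidegree are
\[
\widehat L=\begin{bmatrix}L+\mu\mu^t&-\mu\\-\mu^t&1\end{bmatrix},\qquad
\widehat\delta=\begin{bmatrix}\delta\\ \mu^t\delta\end{bmatrix},\qquad
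\widehat v=\begin{bmatrix}v\\0\end{bmatrix}.
\]

\begin{proposition}\label{blow-up}
In this situation, $h(\widehat v)=h(v)$.
\end{proposition}

\begin{proof}
For a firing vector $(x,x_*)$, put $b:=x_*-\mu^tx$. This firing vector takes $\widehat v$ to the configuration with $(v-Lx)_i+\mu_ib$ chips at $i\in I$, and $-b$ chips at $*$.

Given a tour for $L$, lift it with $b=0$ by inserting a firing of $*$ just before each firing of a node in $J$. The inserted steps have load $-1$, and the other loads are unchanged. Hence $h(\widehat v)\le h(v)$.

Conversely, given a tour for $\widehat L$, delete its firings of $*$ to get a tour for $L$. Along the original tour $b$ is periodic. It rises by one when $*$ fires, falls by one when a node in $J$ fires, and is otherwise constant. So within a period, the steps where $b$ falls from $a+1$ to $a$ can be matched with those where it rises from $a$ to $a+1$.

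Consider a matched pair, whose falling step is at $i\in J$ and has load $d$ in the tour for $L$. In the tour for $\widehat L$, the two steps have loads $d+a$ and $-a-1$. Their total cost is
\[
q_i(d+a)+\max\{-a,0\}\ \ge\ q_i(d),
\]
because $q_i$ has increments $0$ and $1$. Steps at nodes of $I\setminus J$ have the same load in both tours. Hence $h(v)\le h(\widehat v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{specialization}]
By adjunction, the relative dualizing sheaf of $\cX$ has multidegree $K$. So $g$ is the genus of $X$.

A line bundle $\mathcal N$ of degree $d$ on the integral Gorenstein curve $X_i$ has at most $q_i(d)$ independent sections. This follows from Riemann--Roch on $X_i$ unless $H^0(\mathcal N)$ and $H^0(\omega\otimes\mathcal N^{-1})$ are both nonzero. In that case it is Clifford's theorem: the product of these two spaces into $H^0(\omega)$ has no zero divisors, so their dimensions sum to at most $p_i+1$.

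Let $T=(x^s)$ be a tour. The modules $\Lambda_s:=H^0(\cX,\cL(x^s))$ form an increasing chain of $R$-lattices in $H^0(X,\cM)$, with $\Lambda_N=\varpi^{-1}\Lambda_0$. The exact sequence
\[
0\longrightarrow\cL(x^{s-1})\longrightarrow\cL(x^s)\longrightarrow\cL(x^s)|_{X_{i_s}}\longrightarrow0
\]
embeds $\Lambda_s/\Lambda_{s-1}$ in the space of sections of a line bundle of degree $d_s$ on $X_{i_s}$. Therefore
\[
\dim H^0(X,\cM)=\operatorname{length}(\Lambda_N/\Lambda_0)\le\sum_{s=1}^Nq_{i_s}(d_s)=\cost_T(v),
\]
and Proposition~\ref{tour-formula} gives the inequality.

Finally, any two regular proper models are dominated by a third, which is obtained from each by successively blowing up closed points \cite[\S9.2]{Liu}. Such blow-ups preserve smoothness of the components. The last assertion thus follows from Proposition~\ref{blow-up}.
\end{proof}

\begin{remark}
For semistable models, the inequality is the specialization lemma of Baker \cite{Baker}, in the weighted form of \cite{AC}. In general, Proposition~\ref{tour-formula} identifies $h$ with the analogue, for a whole fiber, of N\'emethi's path bound \cite[\S6]{Nem}.
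\end{remark}

\section{Dynkin diagrams and McKay quivers}\label{McKay-section}

Throughout this section $p=\zero$.

\subsection{Extended Cartan matrices}
Let $L$ be the extended Cartan matrix of a finite, crystallographic, irreducible root system, with entries $c_{ij}=(\alpha_i,\alpha_j^\vee)$. Take $\delta_0=1$, and let $\delta_1,\ldots,\delta_\ell$ be the coefficients of the highest root. The matrix is symmetrizable, with $w_i$ proportional to $(\alpha_i,\alpha_i)$. Since $K=\zero$, its genus is $1$, and Theorem~\ref{RR} gives
\[
h(v)=\deg v\qquad\text{whenever }\deg v>0,
\]
as on an elliptic curve.

In the simply laced case, it follows that every class of degree one contains some $e_i$ with $\delta_i=1$. Deleting the $0$th coordinate, this says that $\zero$ and the minuscule dominant weights represent every element of the critical group. These are the superstable configurations found in \cite[Thm.~1.1]{BKR}.

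\subsection{McKay--Cartan matrices}
Let $\gamma$ be a faithful $n$-dimensional representation of a finite group $G$, whose irreducible characters are $\chi_0,\ldots,\chi_\ell$, with $\chi_0$ trivial. Write $\chi_\gamma\chi_i=\sum_jm_{ij}\chi_j$. The extended McKay--Cartan matrix $L$ has $c_{ii}=n-m_{ii}$, and $c_{ij}=-m_{ij}$ for $i\neq j$. By \cite[\S5]{BKR}, the vector $\delta$ of character degrees spans both $\ker L$ and $\ker L^t$.

Configurations are virtual characters, and their classes form the quotient of the representation ring by the ideal $(n-\chi_\gamma)$. The degree is the usual one, and
\[
g=1+\frac12\sum_i\chi_i(1)\,(n-m_{ii}-2).
\]

\begin{proof}[Proof of Theorem~\ref{McKay}]
By Burnside's theorem, every irreducible character occurs in a power of $\chi_\gamma$. Applied to a constituent of $\overline{\chi_i}\chi_j$, this shows that $L$ is irreducible. Since $L\delta=\zero$, one has $w=\one$, so $L$ is symmetrizable if and only if it is symmetric.

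Now $m_{ij}=\langle\chi_\gamma\chi_i,\chi_j\rangle$ and $m_{ji}=\langle\overline{\chi_\gamma}\chi_i,\chi_j\rangle$. These agree if $\chi_\gamma=\overline{\chi_\gamma}$, and the case $i=0$ gives the converse. Apply Theorem~\ref{RR}.
\end{proof}

\begin{example}
Let $\gamma$ be the representation of the alternating group $\mathfrak A_5$ by rotations of an icosahedron. Then
\[
L=\begin{bmatrix}3&-1&0&0&0\\-1&2&0&0&-1\\0&0&3&-1&-1\\0&0&-1&2&-1\\0&-1&-1&-1&2\end{bmatrix},\qquad
\delta=[1,3,3,4,5]^t,\qquad K=e_0+e_2,\qquad g=3 .
\]
Deleting row and column $0$ leaves a matrix of determinant $1$. So the critical group is trivial, and every configuration of degree $d$ is equivalent to $de_0$. The rank of \cite{AsB} is therefore just $d$ for $d\ge0$, as on a curve of genus zero.

For $0\le d\le2$, the only nonnegative configuration of degree $d$ is $de_0$, so $de_0-Lx\ge\zero$ forces $x\in\ZZ\delta$. Hence the challenge whose only nonzero value is $E(4,0)=1$ is not met, and $h(de_0)=1$. Theorem~\ref{RR} supplies the remaining values:
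\[
\begin{array}{|c||c|c|c|c|c|c|c|}\hline
d&0&1&2&3&4&5&d\ge5\\ \hline
h(de_0)&1&1&1&2&3&3&d-2\\ \hline
\end{array}
\]
Thus $h(de_0)$ counts the elements of the numerical semigroup $\langle3,4\rangle$ that are at most $d$. This is the Weierstrass semigroup of a hyperflex on a plane quartic.

Suppose a curve has a regular model with smooth rational components, multiplicities $\delta$, and intersection matrix $-L$. By Theorem~\ref{specialization}, it has genus $3$ and admits no map of degree $2$ to the projective line over its ground field. This holds in every residue characteristic, including $2$, $3$ and $5$.
\end{example}

On a graph, Clifford's inequality is a consequence of superadditivity of the rank. The proof in Section~\ref{Clifford-section} uses only linear tours, and leaves the corresponding statement open.

\begin{question}
If $L$ is symmetric and $\kappa=1$, must $h(v+v')\ge h(v)+h(v')-1$ hold for all winnable $v$ and $v'$, assuming $\delta$ is primitive?
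\end{question}

\end{document}
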